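# A short proof of the embedded trace theorem for infinite metric trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franceschi, Naderi and Pankrashkin proved a trace theorem for $H^1$ on an infinite weighted metric tree whose boundary is identified with an open subset of a Riemannian manifold. We give a short, self-contained proof of the full theorem. A function on the tree is viewed as a curve in $L^2$ of the boundary, and its trace is the endpoint of that curve. A single linear cut-off gives both the density criterion and the kernel of the trace. Two estimates for step functions give the regularity and the range. The proof needs neither cells of equal volume nor Lipschitz boundaries.

## 1. The theorem

We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on the tree, the manifold, the decomposition and the Sobolev exponent. We write $A\asymp B$ if $A\lesssim B\lesssim A$.

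**The tree.** Fix an integer $p\ge2$. The metric tree $\mathcal T$ has edges $e_{n,k}$, where $n\ge0$ and $0\le k<p^n$. The edge $e_{n,k}$ has length $\ell_{n,k}$ and ends at the vertex $X_{n,k}$. The edge $e_{0,0}$ starts at the root, and the edges $e_{n+1,pk+j}$, $0\le j<p$, start at $X_{n,k}$. The tree carries a measurable weight $w$. We assume that, for some $0<\ell<1$, $\alpha>0$ and $c\ge1$,

$$
c^{-1}\ell^n\le \ell_{n,k}\le c\,\ell^n,\qquad c^{-1}\alpha^n\le w\le c\,\alpha^n\quad\text{a.e. on } e_{n,k}. \tag{1}
$$

The Hilbert space $H^1(\mathcal T)$ consists of the continuous functions $f$ that are in $H^1$ on each edge and satisfy

$$
\|f\|_{H^1(\mathcal T)}^2=\int_{\mathcal T}\big(|f|^2+|f'|^2\big)\,w\,dx<\infty .
$$

Let $H^1_c(\mathcal T)$ be the subspace of functions supported on finitely many edges, and let $H^1_0(\mathcal T)$ be its closure.

**The boundary.** Let $\Omega$ be a non-empty open set with compact closure in a $d$-dimensional Riemannian manifold $S$ of bounded geometry. The space $H^s(\Omega)$ consists of the restrictions of functions in $H^s(S)$, with the quotient norm. The symbol $\|\cdot\|$ without a subscript denotes the norm of $L^2(\Omega)=H^0(\Omega)$. Put

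$$
a=\alpha p\ell,\qquad b=\frac{\alpha p}{\ell},\qquad \delta=p^{-1/d},\qquad \sigma=\frac12\Big(1-\frac{\log\ell-\log\alpha}{\log p}\Big).
$$

Then $b=p^{2\sigma}=\delta^{-2\sigma d}$.

We call a family of measurable *cells* $\Omega_{n,k}$, indexed like the edges, *admissible* if it has the following two properties.

**(D1)** We have $\Omega_{0,0}=\Omega$. The sets $\Omega_{n+1,pk+j}$, $0\le j<p$, are disjoint subsets of $\Omega_{n,k}$ and cover it up to a null set.

**(D2)** For some $N$, each $\overline{\Omega_{N,K}}$ lies in the domain of a chart $\kappa_K$. For $n\ge N$, the image $Q=\kappa_K(\Omega_{n,k})$ of any cell $\Omega_{n,k}\subset\Omega_{N,K}$ satisfies

$$
|Q|\asymp\delta^{nd},\qquad \operatorname{diam}Q\lesssim\delta^n,\qquad |Q\setminus(Q+h)|\lesssim |h|\,\delta^{n(d-1)}\quad(h\in\mathbb R^d).
$$

Every regular strongly balanced $p$-multiscale decomposition in the sense of [FNP, §3.4] is admissible, and so is every regular weakly balanced one. Indeed, (D1) is (B1)–(B3) there, and (D2) is part of (B4)–(B5).

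**Theorem.** *Assume (1).*

**(i)** *$H^1_0(\mathcal T)\ne H^1(\mathcal T)$ if and only if $\ell<\alpha p<1/\ell$, that is, $a<1<b$.*

*Now let $a<1<b$, and let $(\Omega_{n,k})$ be admissible.*

**(ii)** *If $0\le s<\frac12$ and $s\le\sigma d$, then for every $f\in H^1(\mathcal T)$ the limit*

$$
\gamma f=\lim_{n\to\infty}\sum_{k=0}^{p^n-1} f(X_{n,k})\,\mathbf 1_{\Omega_{n,k}}
$$

*exists in $H^s(\Omega)$. The linear operator $\gamma:H^1(\mathcal T)\to H^s(\Omega)$ is bounded, and $\ker\gamma=H^1_0(\mathcal T)$.*

**(iii)** *If $\sigma d<\frac12$, then $\gamma(H^1(\mathcal T))=H^{\sigma d}(\Omega)$.*

## 2. Previous work and what is new

For regular strongly balanced decompositions, this is Theorem 1.1 of Franceschi, Naderi and Pankrashkin [FNP]. It extends work of Maury, Salort and Vannier [MSV] on discrete trees, and of Nicaise and Semin [NS] and Joly, Kachanovska and Semin [JKS] on metric trees. It is applied to transmission problems in [KNP].

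Parts of the theorem are known by other methods. Criterion (i) is in [JKS] for self-similar trees, and Koskela, Nguyen and Wang [KNW] prove it for general radial weights. Björn, Björn, Gill and Shanmugalingam [BBGS] and Koskela and Wang [KW] identify the trace space on the Cantor boundary of a regular tree as a Besov space.

The only proof of the whole theorem known to me is that of [FNP]. It splits a symmetric model tree into infinitely many one-dimensional problems, derives a Poincaré inequality from a compact embedding theorem, and computes an orthonormal basis of harmonic functions. It then defines a trace in a sequence space, transfers it to $\Omega$ by a Haar-type basis, and recovers the limit formula. The passage to $H^s(\Omega)$ uses real interpolation, a comparison of projections under changes of coordinates, and a gluing argument for Lipschitz domains.

The contribution here is a proof that needs none of these steps. It differs from earlier work in three ways.

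1. **One cut-off settles every density question.** Lemma 2 covers the case $b\le1$, the case $a\ge1$, and the kernel of $\gamma$, including the critical values $a=1$ and $b=1$. An argument assembled from the main theorems of [KNW] and [KW] would still require the kernel and the passage to $H^s(\Omega)$.

2. **The passage to $H^s(\Omega)$ is a direct computation** (Lemma 3). We estimate extensions by zero from the start, so pieces from different charts can simply be added.

3. **The result is slightly stronger.** Cells need only have comparable volumes, and no Lipschitz condition is imposed. The final remark also identifies the range on manifolds for every $\sigma>0$, where [FNP] requires $\sigma d<1$.

The individual tools are classical. Viewing traces as endpoints of vector-valued curves is the idea of Lions' trace method (see [BL]). Integration along rays and extension by cell averages are used in [BBGS, KW, KNW]. Lemma 3 is a pair of direct and inverse estimates of the kind familiar in multilevel approximation (see [C, Ch. 3], [MSV] and [FNP, §3]). We use no result from these works. Apart from elementary Hilbert space theory, we quote only the two basic facts about $H^s$ stated in Section 4.

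## 3. Functions on the tree as curves

In this section $a$ and $b$ are unrestricted. Statement (i) does not involve $\Omega$, so to prove it one may take $\Omega=(0,1)$ with its $p$-adic intervals.

Let $V_n\subset L^2(\Omega)$ be the span of the functions $\mathbf 1_{\Omega_{n,k}}$, $0\le k<p^n$, and let $P_n$ be the orthogonal projection onto $V_n$. By (D1), $V_n\subset V_{n+1}$. On each compact set $\overline{\Omega_{N,K}}$, the Riemannian measure is comparable to Lebesgue measure in the chart. Hence $|\Omega_{n,k}|\asymp p^{-n}$.

Parametrize each edge $e_{n,k}$ at constant speed by $t\in[n,n+1]$, moving away from the root. Let $f_{n,k}(t)$ be the restriction of $f$ to this edge, and set

$$
U(t)=\sum_k f_{n,k}(t)\,\mathbf 1_{\Omega_{n,k}},\qquad n\le t\le n+1 .
$$

Thus $U(n+1)$ is the sum appearing in (ii).

**Lemma 1.** *The map $f\mapsto U$ is a linear bijection from $H^1(\mathcal T)$ onto the space of continuous curves $U:[0,\infty)\to L^2(\Omega)$ such that $U|_{[n,n+1]}\in H^1([n,n+1];V_n)$ for every $n$ and*

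$$
E(U):=\int_0^\infty\big(a^t\|U(t)\|^2+b^t\|U'(t)\|^2\big)\,dt<\infty .
$$

*Moreover, $E(U)\asymp\|f\|^2_{H^1(\mathcal T)}$.*

*Proof.* The functions $f_{n,k}$ are the coordinates of $U|_{[n,n+1]}$ in a basis of $V_n$. By (D1), the two definitions of $U(n+1)$ agree exactly when $f$ is continuous at all the vertices $X_{n,k}$ of generation $n$. By (1), the contribution of generation $n$ to $\|f\|^2_{H^1(\mathcal T)}$ is comparable to

$$
\int_n^{n+1}\Big((\alpha\ell)^n\sum_k|f_{n,k}(t)|^2+(\alpha/\ell)^n\sum_k|f_{n,k}'(t)|^2\Big)\,dt .
$$

The two sums are comparable to $p^n\|U(t)\|^2$ and $p^n\|U'(t)\|^2$. Finally, $a^n\asymp a^t$ and $b^n\asymp b^t$ on $[n,n+1]$. ∎

From now on, $U$ denotes the curve of $f\in H^1(\mathcal T)$. For $0\le t\le t'$, the Cauchy–Schwarz inequality gives

$$
\|U(t')-U(t)\|^2\le\int_t^{t'}b^{-\tau}\,d\tau\cdot\int_t^{t'}b^{\tau}\|U'(\tau)\|^2\,d\tau . \tag{2}
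$$

**Lemma 2.** *If $b^t\|U(t)\|^2=O(t)$ as $t\to\infty$, then $f\in H^1_0(\mathcal T)$.*

*Proof.* For $T=1,2,\dots$, let $f_T\in H^1_c(\mathcal T)$ correspond to the curve $U_T(t)=(1-t/T)_+\,U(t)$. By dominated convergence, $f_T\to f$ in $L^2(\mathcal T,w\,dx)$. Also,

$$
E(U_T)\le 2E(U)+\frac2{T^2}\int_0^T b^t\|U(t)\|^2\,dt=O(1).
$$

So a subsequence of $(f_T)$ converges weakly in the Hilbert space $H^1_0(\mathcal T)$, and its limit must be $f$. ∎

### Proof of (i), and of (ii) for $s=0$

*Suppose $b\le1$.* Then $b^t\int_0^t b^{-\tau}d\tau\le t$, so (2) gives

$$
b^t\|U(t)\|^2\le 2\|U(0)\|^2+2tE(U).
$$

By Lemma 2, $H^1_0(\mathcal T)=H^1(\mathcal T)$.

*Suppose $b>1$.* By (2), the limit $\gamma f=\lim_{t\to\infty}U(t)$ exists in $L^2(\Omega)$, and

$$
b^t\,\|U(t)-\gamma f\|^2\le \frac{E(U)}{\log b}. \tag{3}
$$

In particular, $\|\gamma f\|^2\lesssim\|U(t)\|^2+E(U)$. Integrating over $0\le t\le1$ gives $\|\gamma f\|^2\lesssim E(U)$. Thus $\gamma:H^1(\mathcal T)\to L^2(\Omega)$ is bounded.

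The operator $\gamma$ vanishes on $H^1_c(\mathcal T)$, and hence on $H^1_0(\mathcal T)$. Conversely, if $\gamma f=0$, then $f\in H^1_0(\mathcal T)$ by (3) and Lemma 2. Therefore $\ker\gamma=H^1_0(\mathcal T)$.

If $a\ge1$, then $\int_0^\infty\|U(t)\|^2dt<\infty$, which forces $\gamma f=0$ for every $f$. If $a<1$, the constant function $1$ belongs to $H^1(\mathcal T)$ and has trace $\mathbf 1_\Omega\neq0$. So $H^1_0(\mathcal T)\ne H^1(\mathcal T)$ exactly when $a<1<b$. ∎

## 4. Step functions and $H^s(\Omega)$

Fix $0<s<\frac12$. For a function $G$ on a measurable set $D\subset\mathbb R^d$, write

$$
[G]_D^2=\iint_{D\times D}\frac{|G(x)-G(y)|^2}{|x-y|^{d+2s}}\,dx\,dy .
$$

We use two basic facts.

* **The Euclidean norm.** The space $H^s(\mathbb R^d)$ consists of the functions for which $\|G\|^2_{L^2(\mathbb R^d)}+[G]^2_{\mathbb R^d}$ is finite, and this quantity is comparable to $\|G\|^2_{H^s(\mathbb R^d)}$. This follows from Plancherel's theorem [DPV, §3].

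* **Coordinate invariance.** Let $\kappa$ be a chart with domain $O$, and let $\chi\in C_c^\infty(O)$. The maps $F\mapsto(\chi F)\circ\kappa^{-1}$ and $G\mapsto\chi\cdot(G\circ\kappa)$, followed by extension by zero, are bounded $H^s(S)\to H^s(\mathbb R^d)$ and $H^s(\mathbb R^d)\to H^s(S)$, respectively. This is part of the construction of $H^s(S)$ [T, Chs. 4 and 7].

For $g\in L^2(\Omega)$, let $g^K$ equal $g\circ\kappa_K^{-1}$ on $D_K=\kappa_K(\Omega_{N,K})$ and zero elsewhere in $\mathbb R^d$. Then, with infinite values allowed,

$$
\sum_K[g^K]^2_{D_K}\ \lesssim\ \|g\|^2_{H^s(\Omega)}\ \lesssim\ \|g\|^2+\sum_K[g^K]^2_{\mathbb R^d}. \tag{4}
$$

To see this, choose a cut-off $\chi_K$ in each of the finitely many charts, equal to $1$ on $\Omega_{N,K}$. If $F\in H^s(S)$ extends $g$, then $(\chi_KF)\circ\kappa_K^{-1}=g^K$ on $D_K$, which gives the first inequality. The function $\sum_K\chi_K\cdot(g^K\circ\kappa_K)$ extends $g$, which gives the second.

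**Lemma 3.** *Let $0<s<\frac12$.*

**(a)** *Every finite sum $g=\sum_n v_n$ with $v_n\in V_n$ satisfies $\displaystyle\|g\|^2_{H^s(\Omega)}\lesssim\sum_n\delta^{-2sn}\|v_n\|^2$.*

**(b)** *Every $g\in H^s(\Omega)$ satisfies $\displaystyle\sum_{n\ge0}\delta^{-2sn}\|g-P_ng\|^2\lesssim\|g\|^2_{H^s(\Omega)}$.*

*Proof of (a).* Fix $K$, and write $\Delta_hG=G(\cdot+h)-G$. Let $v\in V_n$ with $n\ge N$. Then $v^K=\sum_Q c_Q\mathbf 1_Q$, where $Q$ runs over the images of the cells $\Omega_{n,k}\subset\Omega_{N,K}$. At each point, at most two of the functions $\Delta_h\mathbf 1_Q$ are non-zero. Hence, by (D2),

$$
\begin{aligned}
\|\Delta_hv^K\|^2_{L^2(\mathbb R^d)}&\le2\sum_Q|c_Q|^2\big(|Q\setminus(Q+h)|+|Q\setminus(Q-h)|\big)\\
&\lesssim\min(1,|h|\delta^{-n})\,\|v\|^2 .
\end{aligned}\tag{5}
$$

The resulting bound also holds for $n<N$, with a larger constant, because then $V_n\subset V_N$.

Put $z_n=\delta^{-sn}\|v_n\|$ and $\varphi(r)=\min(r^{1/2-s},r^{-s})$. Since $0<s<\frac12$, we have

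$$
\sup_{r>0}\sum_{n\in\mathbb Z}\varphi(r\delta^{-n})<\infty,\qquad I:=\int_{\mathbb R^d}\varphi(|h|)\frac{dh}{|h|^d}<\infty .
$$

Indeed, the sum splits into two geometric series with terms at most $1$, and $I$ is a multiple of $\int_0^\infty\varphi(r)\,dr/r$. By (5) and the Cauchy–Schwarz inequality,

$$
|h|^{-2s}\|\Delta_hg^K\|^2_{L^2(\mathbb R^d)}\lesssim\Big(\sum_n\varphi(|h|\delta^{-n})\,z_n\Big)^2\lesssim\sum_n\varphi(|h|\delta^{-n})\,z_n^2 .
$$

Integrating against the dilation-invariant measure $dh/|h|^d$ gives $[g^K]^2_{\mathbb R^d}\lesssim I\sum_n z_n^2$. Also, $\|g\|^2\le(\sum_n\delta^{sn}z_n)^2\lesssim\sum_n z_n^2$. Now apply (4).

*Proof of (b).* The terms with $n<N$ contribute $\lesssim\|g\|^2$. Let $n\ge N$. The projection $P_ng$ is at least as close to $g$ as the step function whose value on each cell is the Lebesgue mean of $g^K$ over the corresponding $Q$. The Cauchy–Schwarz inequality and (D2) therefore give

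$$
\begin{aligned}
\|g-P_ng\|^2&\lesssim\sum_K\sum_Q\frac1{|Q|}\iint_{Q\times Q}|g^K(x)-g^K(y)|^2\,dx\,dy\\
&\lesssim\delta^{-nd}\sum_K\iint_{\substack{x,y\in D_K\\|x-y|\le C\delta^n}}|g^K(x)-g^K(y)|^2\,dx\,dy .
\end{aligned}
$$

Multiply by $\delta^{-2sn}$ and sum over $n\ge N$. For $x\ne y$, summing a geometric series gives

$$
\sum_{n:\ C\delta^n\ge|x-y|}\delta^{-n(d+2s)}\lesssim|x-y|^{-d-2s}.
$$

The total is thus $\lesssim\sum_K[g^K]^2_{D_K}$, and (4) finishes the proof. ∎

## 5. End of the proof

Assume $a<1<b$.

### Proof of (ii)

Section 3 settled the case $s=0$ and identified the kernel. Let $0<s<\frac12$ and $s\le\sigma d$, so that $\delta^{-2s}\le b$. Put

$$
v_0=U(1),\qquad v_n=U(n+1)-U(n)\quad(n\ge1).
$$

Then $v_n\in V_n$ and $U(n+1)=v_0+\dots+v_n$. By (3) and the bound on $\|\gamma f\|$, we have $\|v_0\|^2\lesssim E(U)$. Applying (2) on each interval $[n,n+1]$, $n\ge 1$, now gives

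$$
\sum_{n\ge0}b^n\|v_n\|^2\lesssim E(U). \tag{6}
$$

By Lemma 3(a) and (6), the partial sums $U(n+1)$ form a Cauchy sequence in $H^s(\Omega)$, and their squared norms are $\lesssim E(U)$. Their limit coincides with their $L^2$ limit $\gamma f$. Hence $\|\gamma f\|_{H^s(\Omega)}\lesssim\|f\|_{H^1(\mathcal T)}$. ∎

### Proof of (iii)

Let $s=\sigma d\in(0,\frac12)$, so that $b=\delta^{-2s}$. By (ii), the range of $\gamma$ lies in $H^s(\Omega)$. Conversely, let $g\in H^s(\Omega)$. By Lemma 3(b),

$$
\sum_{n\ge0}b^n\|g-P_ng\|^2<\infty . \tag{7}
$$

Let $U$ be the curve that is affine on each $[n,n+1]$, with $U(0)=P_0g$ and $U(n+1)=P_ng$ for $n\ge0$. It maps $[n,n+1]$ into $V_n$, satisfies $\|U(t)\|\le\|g\|$, and is constant on $[0,1]$. On $(n,n+1)$, $n\ge1$, its derivative is $P_n(g-P_{n-1}g)$. Since $a<1$,

$$
E(U)\lesssim\|g\|^2+\sum_{n\ge0}b^n\|g-P_ng\|^2<\infty .
$$

By Lemma 1, $U$ is the curve of some $f\in H^1(\mathcal T)$. By (7), $\gamma f=\lim_n P_ng=g$. ∎

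**Remark (the range for every $\sigma>0$).** For any $a<1<b$, the range of $\gamma$ is exactly the set of $g\in L^2(\Omega)$ satisfying (7). This is the approximation space $A^{\sigma d}(\Omega)$ of [FNP]. Indeed, the construction above used only (7). Conversely, let $g=\gamma f$. Since $U(n+1)\in V_n$,

$$
b^{n/2}\|g-P_ng\|\le b^{n/2}\|g-U(n+1)\|\le\sum_{j\ge1}b^{-j/2}\,\big(b^{(n+j)/2}\|v_{n+j}\|\big).
$$

The triangle inequality in $\ell^2$, together with (6), gives (7).
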